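\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{The minimum number of rainbow triangles in edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehard and Mohr proved that an edge-colored graph with $n$ vertices, $m$ edges and $c$ colors has at least $k$ rainbow triangles whenever $m+c\geq\binom{n+1}{2}+k-1$. This is sharp for $k\leq n/3$.
We treat the whole range $0\leq k\leq\binom{n-1}{2}$. Our lower bound is an explicit piecewise linear function of $k$. It is attained at all of its roughly $n\ln n$ nodes, and for every $n$ and $k$ it is within a factor $1+4/n$ of the true minimum.

In particular, the minimum is asymptotic to $2k^2/(3n)$ for $n\ll k\ll n^2$, and for $k$ of order $n^2$ it follows a curve like the one in Razborov's triangle density theorem.
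\end{abstract}

\section{Introduction}

By Mantel's theorem, more than $n^2/4$ edges on $n$ vertices force a triangle. The Erd\H{o}s--Rademacher problem asks how many triangles are forced by a given number of edges. Lov\'asz and Simonovits~\cite{losi} solved it slightly above the Tur\'an numbers, and Bollob\'as~\cite{bo} proved a piecewise linear lower bound. Razborov~\cite{ra} found the asymptotic answer for every edge density. Liu, Pikhurko and Staden~\cite{lipist} found the exact answer for large graphs whose density is bounded away from $1$.

This paper concerns the corresponding problem for \emph{rainbow} triangles, that is, triangles with three different edge colors. For an edge-colored graph $G$ on $n$ vertices, let $m(G)$, $c(G)$ and $t(G)$ be its numbers of edges, colors and rainbow triangles. We call
$$\kappa(G)=m(G)+c(G)-\binom{n+1}{2}+1$$
the \emph{excess} of $G$. It is at most $\binom{n-1}{2}$. Erd\H{o}s, Simonovits and S\'os~\cite{ersiso} showed that a complete graph of positive excess has a rainbow triangle, and Li, Ning, Xu and Zhang~\cite{linixuzh} extended this to all graphs. A question of Fujita, Ning, Xu and Zhang~\cite{funixuzh} led to the following counting version.

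\begin{theorem}[Ehard and Mohr~\cite{ehmo}]\label{thm:em}
Every edge-colored graph $G$ satisfies $t(G)\geq\kappa(G)$.
\end{theorem}

For $0\leq k\leq\binom{n-1}{2}$, let $g(n,k)$ be the minimum of $t(G)$ over all edge-colored graphs $G$ on $n$ vertices with $\kappa(G)\geq k$. Ehard and Mohr showed that $g(n,k)=k$ for $k\leq n/3$. For larger $k$, the only improvement of Theorem~\ref{thm:em} that we know of is due to Liu, Peng and Yang~\cite{lipeya}, who proved that $g(n,k)=\Omega(n^3)$ if $k=\Omega(n^2)$. Rainbow triangles have also been counted under minimum color degree conditions~\cite{linishzh,niti}.

Our bound comes from a coloring that goes back to~\cite{ersiso}. For a partition $\pi=(s_1,\dots,s_r)$ of $n$ into positive integers, define the edge-colored complete graph $G_\pi$ as follows.
\begin{itemize}
\item Split the vertices into sets $V_1,\dots,V_r$ with $|V_i|=s_i$, and use color $i$ on all edges between $V_i$ and $V_j$ for $i<j$.
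\item Give every edge inside one of the sets a color of its own.
\end{itemize}
The excess and the number of rainbow triangles of $G_\pi$ are
$$\kappa(\pi)=\sum_{i=1}^r\binom{s_i-1}{2}\qquad\text{and}\qquad t(\pi)=\sum_{i=1}^r\binom{s_i}{3}.$$
Call $\pi$ \emph{nearly balanced} if, after one smallest part is removed, any two remaining parts differ by at most $1$. Order the points $(\kappa(\pi),t(\pi))$ of the nearly balanced partitions of $n$ by their first coordinate, and join consecutive points by line segments. We will see that this is the graph of a nondecreasing function $\psi_n$ on $[0,\binom{n-1}{2}]$. We put $\psi_n(x)=0$ for $x<0$. For example, $\psi_8$ has the following nodes.
$$
\begin{array}{c|ccccccccc}
\pi&2{,}2{,}2{,}2&3{,}2{,}2{,}1&3{,}3{,}2&4{,}3{,}1&4{,}4&5{,}3&6{,}2&7{,}1&8\\\hline
\kappa(\pi)&0&1&2&4&6&7&10&15&21\\
t(\pi)&0&1&2&5&8&11&20&35&56
\end{array}
$$

\begin{theorem}\label{thm:main}
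Every edge-colored graph $G$ on $n$ vertices satisfies $t(G)\geq\psi_n(\kappa(G))$.
\end{theorem}

This bound is exact at every node, and there are $(1+o(1))n\ln n$ nodes. Between the nodes very little is lost.

\begin{theorem}\label{thm:sharp}
If $\pi$ is a nearly balanced partition of $n$, then $g(n,\kappa(\pi))=t(\pi)$. Moreover, for all $n$ and all $0\leq k\leq\binom{n-1}{2}$,
$$\psi_n(k)\leq g(n,k)\leq\Big(1+\frac4n\Big)\psi_n(k).$$
\end{theorem}

The next statement lists some explicit consequences. Theorem~\ref{thm:em} is the case $s=2$ of the first one.

\begin{corollary}\label{cor}
Let $0\leq k\leq\binom{n-1}{2}$.
\begin{enumerate}[label=(\roman*)]
\item For every integer $s\geq2$,
$$g(n,k)\geq\frac{s}{6(s+2)}\Big(4(s+1)k-(s-1)(s-2)n\Big),$$
with equality if $k=\kappa(\pi)$ for a partition $\pi$ of $n$ with all parts in $\{s,s+1\}$.
\item If $\lfloor n/3\rfloor<k\leq3\lfloor n/4\rfloor$, then $g(n,k)=\lceil(8k-n)/5\rceil$.
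\item We have $g(n,k)\geq\frac{2k^2}{3n}$. If $k/n\to\infty$ and $k/n^2\to0$, then $g(n,k)=(1+o(1))\frac{2k^2}{3n}$.
\item If $k=(\gamma+o(1))\binom n2$ for a fixed $\gamma\in(0,1]$, then $g(n,k)=(rx^3+y^3+o(1))\binom n3$. Here $r=\lfloor1/\gamma\rfloor$, and $x>y\geq0$ are given by $rx+y=1$ and $rx^2+y^2=\gamma$.
\end{enumerate}
\end{corollary}

The part sizes in (iv) are those of the extremal multipartite graphs in Razborov's theorem, but our proof is elementary and does not use that theorem. It combines vertex deletion via saturated degrees, as in~\cite{ehmo}, with a colored form of Zykov's symmetrization~\cite{zy}. The function $\psi_n$ is not convex, so symmetrization incurs a loss. The point is that, in a minimal counterexample, this loss is smaller than the gain.

All graphs are finite and simple, and colorings need not be proper. Let $v$ be a vertex of an edge-colored graph $G$. Following~\cite{ehmo}, an edge at $v$ and its color are \emph{$v$-saturated} if this color does not occur in $G-v$. We write $d^s(v)$ for the number of $v$-saturated colors, $e^s(v)$ for the number of $v$-saturated edges, $\bar d(v)$ for the number of other vertices not adjacent to $v$, and $t(v)$ for the number of rainbow triangles containing $v$. With $\sigma(v)=d^s(v)-\bar d(v)$, we have
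\begin{equation}\label{eq:del}
\kappa(G-v)=\kappa(G)-\sigma(v)+1.
\end{equation}
An edge is \emph{unique} if no other edge has its color.

Section~\ref{sec:2} collects the properties of $\psi_n$ that we need. Section~\ref{sec:3} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp} and of Corollary~\ref{cor}.

\section{Nearly balanced partitions}\label{sec:2}

Let $\pi$ be a nearly balanced partition of $n$ with $r\geq2$ parts. Let $b$ be its smallest part and $p\geq b$ its second smallest part, so that all parts other than $b$ lie in $\{p,p+1\}$. The \emph{successor} $\pi^+$ arises by replacing one part $p$ with $p+1$ and the part $b$ with $b-1$, where a part $0$ is discarded. It is again nearly balanced.

The partition $\pi$ is determined by $r$ and $b$. Starting from $(1,\dots,1)$ and taking successors, we run through $r=n,\dots,2$, and for each $r$ through $b=\lfloor n/r\rfloor,\dots,1$, until we reach $(n)$. Thus we meet every nearly balanced partition exactly once.

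We say that the \emph{step} from $\pi$ to $\pi^+$ has \emph{type} $(p,q)$, where $q=\max\{b-1,1\}$. Then
$$\kappa(\pi^+)-\kappa(\pi)=p-q\qquad\text{and}\qquad t(\pi^+)-t(\pi)=\binom p2-\binom q2.$$
The steps with $p=1$ stay at the point $(0,0)$. Every other step has $1\leq q<p$ and gives a segment of $\psi_n$ of \emph{length} $p-q$ and slope $(p+q-1)/2$. In particular, $\psi_n$ is well defined and nondecreasing.

If a step of type $(p,q)$ is followed by one of type $(p',q')$, then $p'\geq p$ and $q'\geq q-1$. This has two consequences.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For $p\geq2$, the slope of $\psi_n$ is at least $p/2$ on and after a step of type $(p,q)$, and at most $p-1$ on and before it.
\item\label{S2} At each node, the slope of $\psi_n$ decreases by at most $1/2$.
\end{enumerate}

For the rest of this section, fix an integer $k$ with $1\leq k\leq\binom{n-1}{2}$. The \emph{step of $k$} is the step from $\pi$ to $\pi^+$ with $\kappa(\pi)<k\leq\kappa(\pi^+)$. Let $(p,q)$ be its type, let $b$ be the smallest part of $\pi$, and put
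$$\ell=p-q,\qquad\lambda=\frac{p+q-1}{2},\qquad j=\kappa(\pi^+)-k.$$
Then $0\leq j<\ell$ and $\lambda\geq\max\{p/2,q\}$.

The first lemma says that $\psi_n$ is almost convex near $k$.

\begin{lemma}\label{lem:convex}
If $i\geq0$ and $0\leq\delta<p-q$ are integers with $k+i+\delta\leq\binom{n-1}{2}$, then
$$\psi_n(k+i+\delta)+\psi_n(k+i-\delta)-2\psi_n(k)\geq i\Big(p-\frac12\Big)-\frac\delta2.$$
\end{lemma}

\begin{proof}
The slope of $\psi_n$ between $\kappa(\pi^+)$ and $k+\delta$ is at least $\lambda-1/2$. For $q=1$ this follows from~\ref{S1}, because $\lambda=p/2$. For $q\geq2$, the next step has type $(p',q-1)$ with $p'\geq p$, so its length exceeds $\ell$ and its slope is at least $\lambda-1/2$.

On the other side, $k-\delta\geq\kappa(\pi)-(\ell-2)$. If $k-\delta<\kappa(\pi)$, then $\ell\geq3$ and hence $b\leq p-2$. The predecessor of $\pi$ then has smallest part $b+1$ and second smallest part $p-1$ or $p$. So the preceding step has length at least $\ell-2$, and its slope lies between $(p-1)/2$ and $\lambda+1/2$.

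Writing $z_+=\max\{z,0\}$, we obtain
$$\psi_n(k+\delta)+\psi_n(k-\delta)-2\psi_n(k)\geq-\frac12\big(k+\delta-\kappa(\pi^+)\big)_+-\frac12\big(\kappa(\pi)-k+\delta\big)_+.$$
Each of the two positive parts is at most $\delta$. If both are nonzero, their sum is $2\delta-\ell<\delta$. This proves the case $i=0$. The general case follows, since the slope is at least $p/2$ to the right of $k+\delta$ and at least $(p-1)/2$ to the right of $k-\delta$.
\end{proof}

The second lemma compares $\psi_n$ with $\psi_{n-1}$.

\begin{lemma}\label{lem:delete}
For integers $\sigma$ with $k-\sigma+1\leq\binom{n-2}{2}$, let $\omega(\sigma)=\psi_n(k)-\psi_{n-1}(k-\sigma+1)$.
\begin{enumerate}[label=(\alph*)]
\item If $\sigma\leq p$, then $2\omega(\sigma)\leq p(\sigma-1)$.
\item If $\sigma\geq p$ or $1\leq\sigma<q$, then $\omega(\sigma)\leq\binom\sigma2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be the nearly balanced partition of $n-1$ obtained from $\pi$ by lowering $b$ by one. Then $\kappa(\pi^+)=\kappa(\rho)+p-1$ and $t(\pi^+)=t(\rho)+\binom p2$. With $u=p-\sigma$, it follows that
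\begin{equation}\label{eq:omega}
\omega(\sigma)=\binom p2-\lambda j-\Big(\psi_{n-1}(\kappa(\rho)+u-j)-\psi_{n-1}(\kappa(\rho))\Big).
\end{equation}
Let $\mu_i$ be the slope of $\psi_{n-1}$ on $[\kappa(\rho)+i-1,\kappa(\rho)+i]$, whenever this is defined. All parts of $\rho$ are at most $p+1$, and all but at most one are at least $p$. By~\ref{S1},
$$\mu_i\leq p-1\quad\text{for }i\leq0,\qquad\text{and}\qquad\mu_i\geq p/2\quad\text{for }i\geq1.$$
Furthermore,
$$\mu_i\leq\lambda\quad\text{for }-j<i\leq0.$$
Indeed, if $j\geq1$, then $b\leq p-1$. Lowering a largest part of $\pi$ by one therefore gives the predecessor of $\rho$. The step into $\rho$ has type $(p,q)$ or $(p-1,q)$, so its length is at least $\ell-1\geq j$ and its slope is at most $\lambda$.

If $0\leq u\leq j$, then~\eqref{eq:omega} gives $\omega(\sigma)\leq\binom p2-\lambda u$. If $u>j$, then it gives $\omega(\sigma)\leq\binom p2-\lambda j-\frac p2(u-j)$. As $\lambda\geq p/2$, both bounds are at most $\binom p2-\frac p2u=\frac p2(\sigma-1)$, which proves (a).

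For $\sigma\geq p$, we get $\omega(\sigma)\leq\omega(p)+(\sigma-p)(p-1)\leq\binom p2+(\sigma-p)(p-1)\leq\binom\sigma2$.

Finally, let $1\leq\sigma<q$. Then $q\geq2$ and $u\geq\ell+1>j$. The step out of $\rho$ has type $(p,q-1)$, and thus length $\ell+1$ and slope $\lambda-1/2$. By~\ref{S2}, for all $i\geq1$ we have
$$\mu_i\geq\nu_i:=\lambda-\tfrac12\max\{1,i-\ell\}.$$
The sum of $\nu_1,\dots,\nu_{\ell+1}$ equals $\sum_{i=1}^{\ell+1}(p-i)$. For $i>\ell+1$ we have $\nu_i\geq q-(i-\ell)=p-i$. Since every $\nu_i$ is at most $\lambda$, equation~\eqref{eq:omega} yields
$$\omega(\sigma)\leq\binom p2-\sum_{i=1}^u\nu_i\leq\binom p2-\sum_{i=1}^u(p-i)=\binom\sigma2,$$
and (b) follows.
\end{proof}

\section{Rainbow triangles in graphs of given excess}\label{sec:3}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that the theorem fails. Among all counterexamples, choose $G$ so that
\begin{enumerate}[label=(\roman*)]
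\item its order $n$ is minimum, and
\item among those of order $n$, the difference $t(G)-\psi_n(\kappa(G))$ is minimum.
\end{enumerate}
Let $k=\kappa(G)$. Then $k\geq1$. Let the step of $k$ go from $\pi$ to $\pi^+$ and have type $(p,q)$. By (ii), every edge-colored graph $G'$ on $n$ vertices satisfies
\begin{equation}\label{eq:min}
t(G')-t(G)\geq\psi_n(\kappa(G'))-\psi_n(k).
\end{equation}
Claims~\ref{c:vertex}--\ref{c:large} show that $G$ is complete, and the remaining claims determine its coloring.

\begin{claim}\label{c:vertex}
Let $v$ be a vertex and $\sigma=\sigma(v)$. Then $\sigma\geq2$. If $\sigma\leq p$, then $2t(v)<p(\sigma-1)$. If $\sigma\geq p$ or $\sigma<q$, then $t(v)<\binom\sigma2$.
\end{claim}

\begin{proof}
By (i) and~\eqref{eq:del}, we have $t(v)=t(G)-t(G-v)<\omega(\sigma)$. Now apply Lemma~\ref{lem:delete}. Part (a) excludes $\sigma\leq1$, because $t(v)\geq0$.
\end{proof}

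Next we bound $t(v)$ from below. Let $S$ be a set of vertices joined to $v$ by $v$-saturated edges. Two vertices of $S$ are \emph{separated} if their edges to $v$ have different colors. We call $S$ a \emph{transversal} if every $v$-saturated color occurs exactly once between $v$ and $S$.

Let $P$ be the number of separated pairs, and let $J$ be the graph on $S$ whose edges are the separated pairs that are non-adjacent in $G$. For $w\in S$, let $\beta(w)$ count the rainbow triangles $vwz$ with $z\notin S$. Every adjacent separated pair forms a rainbow triangle with $v$, so
\begin{equation}\label{eq:tv}
t(v)\geq P-m(J)+\sum_{w\in S}\beta(w).
\end{equation}

\begin{claim}\label{c:cover}
Let $\theta=|S|+\bar d(v)-p$. Every edge $ww'$ of $J$ satisfies
\begin{equation}\label{eq:cover}
\beta(w)+\beta(w')\geq\max\{d_J(w),d_J(w')\}-\theta.
\end{equation}
Moreover, $t(v)\geq P-\frac12|S|\max\{\theta,0\}$.
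\end{claim}

\begin{proof}
Adding the edge $ww'$ to $G$ in a new color raises the excess by $2$. By~\eqref{eq:min} and~\ref{S1}, this creates at least $p$ rainbow triangles. So at least $p$ vertices $z$ are joined to $w$ and $w'$ in two different colors. At most $|S|-d_J(w)$ of them lie in $S\cup\{v\}$, and at most $\bar d(v)$ of the others are non-adjacent to $v$.

For each remaining $z$, one of the triangles $vwz$ and $vw'z$ is rainbow. Indeed, if $vz$ is $v$-saturated, then its color differs from that of $vw$ or from that of $vw'$. If it is not, then its color differs from both of these, and also from that of $wz$ or from that of $w'z$. Hence
$$p\leq|S|-d_J(w)+\bar d(v)+\beta(w)+\beta(w'),$$
and~\eqref{eq:cover} follows by symmetry.

Now give each edge $ww'$ of $J$ the weight $1/\max\{d_J(w),d_J(w')\}$. The weights at any vertex sum to at most $1$, so the total weight is at most $|S|/2$. The weighted sum of the inequalities~\eqref{eq:cover} gives $\sum_{w}\beta(w)\geq m(J)-\frac12|S|\max\{\theta,0\}$. Together with~\eqref{eq:tv}, this is the second assertion.
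\end{proof}

Call a vertex $v$ \emph{large} if $d^s(v)>p$, and \emph{small} otherwise.

\begin{claim}\label{c:small}
Every small vertex $v$ satisfies $2e^s(v)-\sigma(v)<p$ and $q\leq\sigma(v)<p$.
\end{claim}

\begin{proof}
Write $d=d^s(v)$, $D=\bar d(v)$ and $\sigma=d-D$. We have $2\leq\sigma\leq d\leq p$, so $2t(v)<p(\sigma-1)$ by Claim~\ref{c:vertex}. If $d+D>p$, then Claim~\ref{c:cover}, applied to a transversal, gives the contradiction
$$2t(v)\geq d(d-1)-d(d+D-p)=p(\sigma-1)+(p-d)(D+1)\geq p(\sigma-1).$$

Thus $d\leq p-D$, and we can extend a transversal to a set $S$ of size $\min\{e^s(v),p-D\}$. For this set, $\theta\leq0$, and therefore $t(v)\geq P\geq\binom d2+(d-1)(|S|-d)$. It follows that
$$(d-1)(2|S|-d)\leq2t(v)<p(d-1-D)\leq(d-1)(p-D),$$
that is, $2|S|-\sigma<p$. If $|S|=p-D$, this reads $p<d+D$, which is false. So $|S|=e^s(v)$, which proves the first inequality and also $\sigma<p$. Finally, $t(v)\geq\binom d2\geq\binom\sigma2$, so $\sigma\geq q$ by Claim~\ref{c:vertex}.
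\end{proof}

We now define the symmetrization. Given distinct vertices $x$ and $y$, let $G_x$ arise from $G-y$ by adding a vertex $x'$ as follows. Join $x'$ to $x$ in a new color. Join $x'$ to every neighbor $z\neq y$ of $x$ in the color of $xz$, except that each color that is $x$-saturated in $G$ is replaced, on the edges at $x'$, by a new color of its own.

For $z,z'\notin\{x,y\}$, the triple $x'zz'$ is a rainbow triangle if and only if $xzz'$ is one. The triple $xx'z$ is a rainbow triangle if and only if $xz$ is an $x$-saturated edge of $G$. Define $G_y$ in the same way, with the roles of $x$ and $y$ exchanged.

\begin{claim}\label{c:adjacent}
Any two small vertices are adjacent.
\end{claim}

\begin{proof}
Let $x$ and $y$ be non-adjacent small vertices, and let $\delta=|\sigma(x)-\sigma(y)|$. By Claim~\ref{c:small}, $\delta<p-q$. We have
$$\kappa(G_x)=k+2+\sigma(x)-\sigma(y)\qquad\text{and}\qquad t(G_x)=t(G)-t(y)+t(x)+e^s(x),$$
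and symmetrically for $G_y$. Adding~\eqref{eq:min} for $G_x$ and $G_y$ and using Lemma~\ref{lem:convex} with $i=2$, we obtain $e^s(x)+e^s(y)\geq2p-1-\delta/2$. However, Claim~\ref{c:small} gives
$$e^s(x)+e^s(y)\leq p-1+\frac{\sigma(x)+\sigma(y)}2\leq2p-2-\frac\delta2,$$
a contradiction.
\end{proof}

\begin{claim}\label{c:large}
There is no large vertex.
\end{claim}

\begin{proof}
Otherwise, choose a large vertex $v$ for which $D=\bar d(v)$ is maximum. Write $d=d^s(v)$ and $\sigma=d-D$, and let $S$ be a transversal for $v$. Then $P=\binom d2$ and $\theta=d+D-p$.

By Claim~\ref{c:adjacent}, every edge of $J$ has a large end, and this end has degree at most $D$ in $J$. Hence $J$ is $D$-degenerate. Since $d>D$, it has at most $Dd-\binom{D+1}2$ edges. Now~\eqref{eq:tv} gives
$$t(v)\geq\binom d2-Dd+\binom{D+1}2=\binom\sigma2.$$
By Claim~\ref{c:vertex}, it follows that $\sigma<p$ and $2t(v)<p(\sigma-1)$.

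Let $W=\{w\in S:d_J(w)>D\}$ and $E=\sum_{w\in W}(d_J(w)-D)$. Then $2m(J)\leq Dd+E$. The vertices of $W$ are small, so $W$ is independent in $J$. Give every edge of $J$ at a vertex $w\in W$ the weight $1/d_J(w)$. The weights sum to exactly $1$ at each vertex of $W$ and to at most $1$ at each vertex of $S\setminus W$. Thus $|W|\leq d/2$, and the weighted sum of the inequalities~\eqref{eq:cover} gives
$$\sum_{w\in S}\beta(w)\geq\sum_{w\in W}(d_J(w)-\theta)=E-|W|(d-p).$$
Since $\beta\geq0$, we deduce from~\eqref{eq:tv} that
\begin{equation}\label{eq:large}
2t(v)\geq d(d-1)-(Dd+E)+\sum_{w\in S}\beta(w)\geq d(\sigma-1)-|W|(d-p).
\end{equation}

We show that $|W|\leq\sigma-1$. This is clear if $W$ is empty. If $w\in W$, then Claim~\ref{c:small} gives
$$d>p>2d^s(w)-\sigma(w)=\sigma(w)+2\bar d(w)>2D+2,$$
and so $\sigma-1=d-D-1>d/2\geq|W|$. Now~\eqref{eq:large} yields $2t(v)\geq p(\sigma-1)$, a contradiction.
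\end{proof}

By Claims~\ref{c:vertex} and~\ref{c:small}--\ref{c:large}, the graph $G$ is complete, and
\begin{equation}\label{eq:range}
\max\{2,q\}\leq d^s(v)<p\qquad\text{for every vertex }v.
\end{equation}

\begin{claim}\label{c:unique}
For every vertex $v$, all $v$-saturated edges are unique.
\end{claim}

\begin{proof}
Let $d=d^s(v)$ and $L=e^s(v)$, and assume that $L>d$. Consider recoloring the $L$ saturated edges at $v$ with $a$ new colors. This affects only the rainbow triangles formed by two of these edges, and their number is the number of differently colored pairs. The least possible number of such pairs is $f(a)=\binom L2-\binom{L-a+1}2$, attained by color classes of sizes $L-a+1,1,\dots,1$.

As $2\leq d<L$, we may take $a=d+1$ and $a=d-1$. We obtain graphs $G'$ and $G''$ of excess $k+1$ and $k-1$ with
$$t(G')+t(G'')-2t(G)\leq f(d+1)+f(d-1)-2f(d)=-1.$$
By~\eqref{eq:min} and~\ref{S2}, the left-hand side is at least $-1/2$, a contradiction.
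\end{proof}

\begin{claim}\label{c:twins}
If $xy$ is a unique edge and $z\notin\{x,y\}$, then either $xz$ and $yz$ are both unique, or they have the same color.
\end{claim}

\begin{proof}
Let $Z$ be the set of vertices $z$ for which $xyz$ is rainbow, that is, for which $xz$ and $yz$ have different colors. Let $U_x$ be the set of vertices $z\neq y$ for which $xz$ is unique, and define $U_y$ likewise. Then $U_x\cup U_y\subseteq Z$. By Claim~\ref{c:unique}, $|U_x|=d^s(x)-1$ and $|U_y|=d^s(y)-1$. Let $\delta=|d^s(x)-d^s(y)|$, so that $\delta<p-q$ by~\eqref{eq:range}. We have
$$\kappa(G_x)=k+d^s(x)-d^s(y)\qquad\text{and}\qquad t(G_x)=t(G)-t(y)+t(x)-|Z|+|U_x|,$$
and symmetrically for $G_y$. Adding~\eqref{eq:min} for $G_x$ and $G_y$ and using Lemma~\ref{lem:convex} with $i=0$, we obtain
$$2|Z|-|U_x|-|U_y|\leq\delta/2.$$
The left-hand side is at least $\delta$, because $|Z|\geq\max\{|U_x|,|U_y|\}$. Hence $\delta=0$ and $Z=U_x=U_y$.
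\end{proof}

By Claim~\ref{c:twins}, the unique edges form disjoint cliques $V_1,\dots,V_h$, and the edges between any two of these cliques all have the same color. By~\eqref{eq:range} and Claim~\ref{c:unique}, the cliques cover $V(G)$, and their orders $s_1,\dots,s_h$ satisfy $\max\{2,q\}<s_i\leq p$. Let $Q$ be the edge-colored complete graph on $\{1,\dots,h\}$ obtained by contracting each clique to a vertex. Then
\begin{equation}\label{eq:Q}
c(G)=\sum_i\binom{s_i}2+c(Q)\qquad\text{and}\qquad t(G)=\sum_i\binom{s_i}3+\sum_{i_1i_2i_3}s_{i_1}s_{i_2}s_{i_3},
\end{equation}
where the last sum runs over the rainbow triangles of $Q$.

\begin{claim}\label{c:Q}
The graph $Q$ has no rainbow triangle.
\end{claim}

\begin{proof}
Assume that $123$ is a rainbow triangle of $Q$, where $s_3\geq\max\{s_1,s_2\}$. Let $\delta=|s_1-s_2|$, so that $\delta<p-q$. Form $G'$ and $G''$ from $Q$ in the same way as $G$, but with $(s_1,s_2)$ replaced by $(s_1-1,s_2+1)$ and by $(s_1+1,s_2-1)$, respectively. By~\eqref{eq:Q}, their excesses are $k+1+\delta$ and $k+1-\delta$ in some order, and
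$$t(G')+t(G'')-2t(G)=s_1+s_2-2-2\sum_{i:\ 12i\text{ is rainbow}}s_i\leq s_1+s_2-2-2s_3\leq-2-\delta.$$
This contradicts~\eqref{eq:min} and Lemma~\ref{lem:convex} with $i=1$.
\end{proof}

By Claim~\ref{c:Q} and Theorem~\ref{thm:em}, we have $c(Q)\leq h-1$. Therefore
$$k=c(G)-n+1\leq\sum_{i=1}^h\binom{s_i-1}2.$$
Every $s_i$ is at most $p$, while all parts of $\pi$ except the smallest are at least $p$. So $\pi$ majorizes $(s_1,\dots,s_h)$, after padding with zeros. The function that maps $0$ to $0$ and each integer $s\geq1$ to $\binom{s-1}2$ is convex. Hence $k\leq\kappa(\pi)$, contrary to the definition of the step of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Theorem~\ref{thm:main} and the monotonicity of $\psi_n$ give $g(n,k)\geq\psi_n(k)$. The graphs $G_\pi$ show that equality holds at the nodes, including $k=0$.

For the upper bound, let $k\geq1$ and use the notation of Section~\ref{sec:2}. In $G_{\pi^+}$, choose a vertex of a clique $V_i$ of order $p+1$, and give $j+1$ of its edges inside $V_i$ one common new color. This lowers the excess to $k$ and destroys $\binom{j+1}2$ rainbow triangles. Thus
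\begin{equation}\label{eq:upper}
g(n,k)\leq t(\pi^+)-\binom{j+1}2.
\end{equation}
Since $\psi_n(k)=t(\pi^+)-\lambda j$ and $\lambda=p-(\ell+1)/2\leq p-(j+2)/2$, we get
$$g(n,k)-\psi_n(k)\leq j\Big(p-\frac32-j\Big).$$
If $p=2$, then $j=0$ and we are done. If $p\geq3$, the right-hand side is at most $\frac14(p-\frac32)^2\leq\frac13(p-1)(p-2)$. The parts of $\pi$ of size at least $p$ sum to at least $n/2$, so $\psi_n(k)\geq t(\pi)\geq\frac n{12}(p-1)(p-2)$. Hence $g(n,k)-\psi_n(k)\leq\frac4n\psi_n(k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) For all integers $a\geq1$ and $s\geq2$,
\begin{multline*}
6(s+2)\binom a3-s\left(4(s+1)\binom{a-1}2-(s-1)(s-2)a\right)\\
=(a-s)(a-s-1)\big((s+2)a-4\big)\geq0.
\end{multline*}
Summing over the parts of a partition shows that every node of $\psi_n$ satisfies the asserted linear inequality, and hence so does $\psi_n$. If all parts of $\pi$ lie in $\{s,s+1\}$, then $G_\pi$ attains equality.

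(ii) The lower bound is (i) with $s=3$. The partitions $(3,\dots,3,n\bmod3)$ and $(4,\dots,4,n\bmod4)$ are nearly balanced. The first has excess $\lfloor n/3\rfloor$, and the second has excess at least $3\lfloor n/4\rfloor$. So the step of $k$ has $p=3$, and $j\in\{0,1\}$.

All parts of $\pi^+$ but at most one lie in $\{3,4\}$. Hence $t(\pi^+)=(8\kappa(\pi^+)-n+a)/5$, where $a\in\{0,1,2\}$ is the size of the exceptional part, if there is one, and $a=0$ otherwise. If $j=1$, then $q=1$ and thus $a\leq1$. In both cases, \eqref{eq:upper} gives $g(n,k)\leq(8k-n+4)/5$, as required.

(iii) For every partition $\pi$ of $n$, the Cauchy--Schwarz inequality gives
$$\kappa(\pi)^2\leq\sum_is_i\binom{s_i-1}2\cdot\sum_i\frac1{s_i}\binom{s_i-1}2\leq3t(\pi)\cdot\frac n2.$$
By the convexity of $k^2$, it follows that $\psi_n(k)\geq2k^2/(3n)$.

For $k\geq1$, the step of $k$ satisfies $n(p-3)/4\leq k\leq np/2$. So if $k/n\to\infty$ and $k/n^2\to0$, then $p\to\infty$ and $p=o(n)$. In that case $k=(1+o(1))np/2$ and $t(\pi^+)=(1+o(1))np^2/6$, and the claim follows from~\eqref{eq:upper}.

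(iv) Take a nearly balanced partition with $r$ parts of size $xn+O(1)$ and, if $y>0$, one further part of size $yn+O(1)$. Its node is
$$\left(\gamma\binom n2+O(n),\ (rx^3+y^3)\binom n3+O(n^2)\right).$$
All slopes of $\psi_n$ are at most $n$, so the claim follows from Theorem~\ref{thm:sharp}.
\end{proof}

\section{Concluding remarks}

We have determined $g(n,k)$ exactly at the nodes of $\psi_n$ and for $k\leq3\lfloor n/4\rfloor$, and up to a factor $1+4/n$ in all other cases. The exact value between the nodes remains open in general, and we have not characterized the extremal graphs beyond the range $k\leq n/3$ settled in~\cite{ehmo}.

The exact value is not always $\lceil\psi_n(k)\rceil$. For $k=\binom{n-1}2-1$, the graph must be complete and repeat at most one color, once. So $g(n,k)=\binom n3-1$, whereas $\psi_n(k)=\binom n3-\frac{n-1}2$. This also shows that the bound $\psi_n$ can be off by a term linear in $n$.

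An exact solution must also take non-complete graphs into account. Let $n\geq6$ and $k=\binom{n-1}2-2$. A complete graph of excess at least $k$ has at most three triangles that are not rainbow. Thus the only extremal graph is a rainbow $K_n$ with one edge removed, and $g(n,k)=\binom n3-(n-2)$.

It would be interesting to find the analogue of Theorem~\ref{thm:main} for larger rainbow cliques. Liu, Peng and Yang~\cite{lipeya} found the order of magnitude of their number when $m(G)+c(G)$ exceeds the threshold for their existence by $\Omega(n^2)$.

\begin{thebibliography}{99}

\bibitem{bo} B.~Bollob\'as, On complete subgraphs of different orders, \emph{Math. Proc. Cambridge Philos. Soc.} 79 (1976), 19--24.

\bibitem{ehmo} S.~Ehard and E.~Mohr, Rainbow triangles and cliques in edge-colored graphs, \emph{European J. Combin.} 84 (2020), 103037.

\bibitem{ersiso} P.~Erd\H{o}s, M.~Simonovits and V.\,T.~S\'os, Anti-Ramsey theorems, in: \emph{Infinite and Finite Sets}, North-Holland, 1975, 633--643.

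\bibitem{funixuzh} S.~Fujita, B.~Ning, C.~Xu and S.~Zhang, On sufficient conditions for rainbow cycles in edge-colored graphs, \emph{Discrete Math.} 342 (2019), 1956--1965.

\bibitem{linixuzh} B.~Li, B.~Ning, C.~Xu and S.~Zhang, Rainbow triangles in edge-colored graphs, \emph{European J. Combin.} 36 (2014), 453--459.

\bibitem{linishzh} X.~Li, B.~Ning, Y.~Shi and S.~Zhang, Counting rainbow triangles in edge-colored graphs, arXiv:2112.14458.

\bibitem{lipist} H.~Liu, O.~Pikhurko and K.~Staden, The exact minimum number of triangles in graphs of given order and size, arXiv:1712.00633.

\bibitem{lipeya} X.-C.~Liu, D.~Peng and X.~Yang, More on rainbow cliques in edge-colored graphs, arXiv:2308.07405.

\bibitem{losi} L.~Lov\'asz and M.~Simonovits, On the number of complete subgraphs of a graph II, in: \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983, 459--495.

\bibitem{niti} B.~Ning and Y.~Tian, Rainbow triangles in edge-colored graphs with large minimum color degree, arXiv:2606.22106.

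\bibitem{ra} A.\,A.~Razborov, On the minimal density of triangles in graphs, \emph{Combin. Probab. Comput.} 17 (2008), 603--618.

\bibitem{zy} A.\,A.~Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24 (1949), 163--188.

\end{thebibliography}

\end{document}
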